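\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,booktabs,float}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\mexp}{\widetilde\alpha}
\newcommand{\bd}{\partial\mathcal M^{\mathrm{GIT}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\title{The GIT Boundary of Quintic Threefolds: A Proof by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of Shibata's classification of the
strictly semistable boundary of the GIT moduli space of quintic threefolds.
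It covers the thirty-eight maximal supports, the twenty-one components, their
normal forms, dimensions and generic stabilizers, and the singularities and
minimal exponents of their general closed orbits. The supports are found by a
descent through seven planes and twenty-six lines. Polystability, stabilizers
and log canonicity are all obtained by perturbing the quintic
$x_0x_1x_2x_3x_4$. The singularities are read from the monomials by Bertini's
theorem and the torus action.
\end{abstract}

\section{Introduction}

\subsection*{The problem and the boundary catalog}

The group $G=\SL(5)$ acts on the space $W$ of complex quintic forms in
$x_0,\dots,x_4$. Let $\pi:\PP(W)^{ss}\to\mathcal M^{\mathrm{GIT}}$ be the
quotient, and put
\[
 \Sigma^{ss}=\PP(W)^{ss}\setminus\PP(W)^s,\qquad \bd=\pi(\Sigma^{ss}).
\]
Let $I\subset\mathbb Z^5$ be the set of exponents of quintic monomials, and
let $\eta=(1,1,1,1,1)$. A nonzero vector $r$ in
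$R=\{r\in\Q^5\mid\sum r_i=0\}$ determines a one-dimensional diagonal torus
$H_r\subset G$, together with
\[
 I(r)_{\ge0}=\{u\in I\mid r\cdot u\ge0\},\quad
 V(r)=\langle x^u\mid r\cdot u\ge0\rangle,\quad
 Z(r)=\langle x^u\mid r\cdot u=0\rangle=W^{H_r}.
\]
The associated quotient family is
$\Phi(r)=\pi\bigl(\overline{G\cdot\PP(V(r))}\cap\PP(W)^{ss}\bigr)$.
As coordinates on $R$ we use the \emph{gaps}
\[
 a=r_0-r_1,\qquad b=r_1-r_2,\qquad c=r_2-r_3,\qquad d=r_3-r_4 .
\]
We call $r$ \emph{dominant} if its gaps are nonnegative. The involution
$\iota(r)=(-r_4,\dots,-r_0)$ reverses the order of the gaps. The word
\emph{general} always refers to a nonempty Zariski-open set.

\begin{theoremA}[Shibata \cite{Shi26a}]
Let $r^{(1)},\dots,r^{(21)}$ be the vectors in Table~\ref{t:comp}.
\begin{enumerate}
\item Up to permutation, the diagonal torus has exactly thirty-eight maximal
strictly semistable supports. They are the sets $I(r)_{\ge0}$ with
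$r=r^{(n)}$ or $r=\iota r^{(n)}$. Their $G$-saturations cover $\Sigma^{ss}$.
\item On these supports $\iota$ has seventeen two-cycles and four fixed
points, and $\Theta_n:=\Phi(r^{(n)})=\Phi(\iota r^{(n)})$. The $\Theta_n$ are
closed and irreducible, none lies in another, and they are the irreducible
components of $\bd$.
\item A general point of $\Theta_n$ is represented by a general member $F_n$
of the family in Table~\ref{t:toric} or~\ref{t:block}. This form is
polystable, and $\Stab_G([F_n])^\circ=H_{r^{(n)}}$. These twenty-one tori are
pairwise nonconjugate, and $\dim\Theta_n$ is as in Table~\ref{t:comp}.
\item The singular locus of $X_n=V(F_n)$, its transverse structure and its
generic transverse Jacobian lengths are as in Table~\ref{t:sing}. The isolated
singularities form exactly the eleven families in Table~\ref{t:iso}.
\item The global minimal exponent $\mexp(X_n)$ equals $1$ for every $n$.
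\end{enumerate}
\end{theoremA}

\begin{table}[H]\centering\small
\begin{tabular}{rllr@{\qquad}rllr}
\toprule
$n$&$r^{(n)}$&$a{:}b{:}c{:}d$&$\dim$&$n$&$r^{(n)}$&$a{:}b{:}c{:}d$&$\dim$\\
\midrule
1&$(36,1,-4,-9,-24)$&7:1:1:3&1&12&$(13,8,-2,-7,-12)$&1:2:1:1&5\\
2&$(27,2,-3,-8,-18)$&5:1:1:2&2&13&$(3,2,0,-2,-3)$&1:2:2:1&4\\
3&$(3,0,0,-1,-2)$&3:0:1:1&6&14&$(4,1,0,-1,-4)$&3:1:1:3&4\\
4&$(24,9,-6,-11,-16)$&3:3:1:1&2&15&$(9,4,-1,-6,-6)$&1:1:1:0&9\\
5&$(21,6,-4,-9,-14)$&3:2:1:1&3&16&$(2,1,0,-1,-2)$&1:1:1:1&8\\
6&$(18,3,-2,-7,-12)$&3:1:1:1&5&17&$(8,3,-2,-2,-7)$&1:1:0:1&11\\
7&$(5,1,0,-2,-4)$&4:1:2:2&2&18&$(4,-1,-1,-1,-1)$&1:0:0:0&19\\
8&$(4,2,-1,-2,-3)$&2:3:1:1&2&19&$(6,1,1,-4,-4)$&1:0:1:0&15\\
9&$(19,4,-1,-6,-16)$&3:1:1:2&4&20&$(3,3,-2,-2,-2)$&0:1:0:0&18\\
10&$(12,2,-3,-3,-8)$&2:1:0:1&8&21&$(1,0,0,0,-1)$&1:0:0:1&24\\
11&$(14,4,-1,-6,-11)$&2:1:1:1&6\\
\bottomrule
\end{tabular}
\caption{The components $\Theta_n$, numbered as in \cite{Shi26a}.}
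\label{t:comp}
\end{table}

\subsection*{The twenty-one normal-form families}

In the next two tables a word such as $02224$ stands for the monomial
$x_0x_2^3x_4$. The subscripts on words are not part of the normal forms; they
are used in Lemma~\ref{l:cert}.

Table~\ref{t:toric} treats the vectors with distinct entries and lists all
monomials of $Z(r^{(n)})$.

\begin{table}[H]\centering\small
\begin{tabular}{rll}
\toprule
$n$&coefficient $1$ in $F_n$&general coefficient in $F_n$\\
\midrule
1&$11112_1\ 03333_1\ 02224_1\ 01234$&$00444_1$\\
2&$11122_1\ 11113_1\ 02333_2\ 02224_1$&$01234\ \ 00444_2$\\
4&$11222_1\ 11134_1\ 02222_1\ 01333_2$&$01234\ \ 00444_2$\\
5&$11222_1\ 11133_1\ 11124_1\ 02223_2$&$01333_2\ 01234\ \ 00444_3$\\
6&$11222_1\ 11123_1\ 11114_1\ 02233_3$&$02224\ \ 01333_1\ 01234\ \ 01144\ \ 00444_3$\\
7&$22222_1\ 11223_1\ 11114_1\ 01333_1$&$01234\ \ 00344_3$\\
8&$11223_1\ 11144_1\ 02222_1\ 01333_1$&$01234\ \ 00344_2$\\
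9&$12222_1\ 11223_1\ 11114_1\ 02333_1$&$11133\ \ 02224\ \ 01234\ \ 00344_3$\\
11&$12222_1\ 11124_1\ 02224_1\ 00344_2$&$11223\ \ 11133\ \ 02233\ \ 01333_2\ 01234\ \ 01144_1$\\
12&$12222_1\ 11144_2\ 02223_1\ 00244_1$&$11233\ \ 11224\ \ 01333_1\ 01234\ \ 00334_2$\\
13&$22222_1\ 11144_3\ 02224_1\ 00333_3$&$12223\ \ 11233\ \ 01234\ \ 00244_1$\\
14&$22222_1\ 11114_2\ 03333_2\ 00244_3$&$12223\ \ 11233\ \ 02224\ \ 01234$\\
16&$22222_1\ 11134_1\ 01333_1\ 00334_1$&$12223\ \ 11233\ \ 11224\ \ 02233\ \ 02224$\\
&&$01234\ \ 01144_1\ 00244_1$\\
\bottomrule
\end{tabular}
\caption{Normal forms when the weights are distinct.}
\label{t:toric}
\end{table}

In Table~\ref{t:block}, variables of equal weight form a \emph{block}, and
$Z(r^{(n)})$ is spanned by the monomials having the same degree in every block
as some term of $F_n$. Capital letters with numerical subscripts are general
forms of those degrees, Greek letters are general scalars, and
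\[
 B_\lambda=x_2x_3(x_2-x_3)(x_2-\lambda x_3),\qquad
 B_{\lambda,\mu}=x_3(x_2-x_3)(x_2-\lambda x_3)(x_2-\mu x_3).
\]

\begin{table}[H]\centering\footnotesize
\setlength{\tabcolsep}{4pt}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r>{\raggedright\arraybackslash}p{7.7cm}rl}
\toprule
$n$&$F_n$&$\dim Z$&subscripted words\\
\midrule
3&$B_5(x_1,x_2)+x_0x_2x_3^3+x_0(x_1^2+x_2^2)x_3x_4+x_0^2x_4^3$
 &12&$11111_3\ 22222_2\ 02333_5\ 00444_5$\\
10&$x_1^3Q_2(x_2,x_3)+x_1^4x_4+x_0B_\lambda+x_0x_1x_4R_2(x_2,x_3)
 +\beta x_0x_1^2x_4^2+x_0^2x_4^3$
 &14&$02222_1\ 03333_1\ 11114_1\ 00444_1$\\
15&$x_1x_2^4+x_1^2x_2^2x_3+x_1^3(\gamma x_3^2+\beta x_3x_4+x_4^2)+x_0x_2^3x_4
 +x_0x_1x_2R_2(x_3,x_4)+x_0^2B_3(x_3,x_4)$
 &15&$12222_1\ 11134_1\ 00333_1\ 00444_1$\\
17&$x_0B_{\lambda,\mu}+x_1^2C_3(x_2,x_3)+x_1^3x_2x_4+x_0x_1x_4Q_2(x_2,x_3)
 +x_0x_1^2x_4^2+x_0^2x_4^2M_1(x_2,x_3)$
 &17&$02222_1\ 03333_1\ 01144_2\ 00344_1\ 11223_1$\\
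18&$x_0B_4(x_1,x_2,x_3,x_4)$&35&$01111_1\ 02222_1\ 03333_1\ 04444_1$\\
19&$x_3A_4(x_1,x_2)+x_4C_4(x_1,x_2)+x_0Q_{2,2}(x_1,x_2;x_3,x_4)
 +x_0^2x_3x_4(x_3-x_4)$&23&$11113_1\ 22224_1\ 00333_1\ 00444_1$\\
20&$x_0^2A_3+x_0x_1B_3+x_1^2C_3$, cubics in $x_2,x_3,x_4$
 &30&$00222_1\ 11222_1\ 00333_2\ 11444_2$\\
21&$B_5(x_1,x_2,x_3)+x_0x_4C_3(x_1,x_2,x_3)+x_0^2x_3x_4^2$
 &34&$11111_2\ 22222_2\ 33333_1\ 00344_5$\\
\bottomrule
\end{tabular}
\caption{Normal forms when a weight is repeated.}
\label{t:block}
\end{table}

\subsection*{The singularity catalog}

Put $P_0=(1{:}0{:}0{:}0{:}0)$, $P_\infty=(0{:}0{:}0{:}0{:}1)$ and
\[
 \Pi=V(x_0,x_1),\quad L=V(x_0,x_1,x_2),\quad M=V(x_0,x_1,x_3),\quad
 N=V(x_2,x_3,x_4).
\]
A symbol $A_k$ or $D_k$ attached to a curve means that $X_n$ is locally the
product of that surface singularity with a disc. The generic transverse
Jacobian length is then $k$. The product description holds at every point of
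the curve except $P_0$, $P_\infty$ and, in row~8, $(0{:}1{:}0{:}0{:}0)$. When
$P_0$ or $P_\infty$ lies on such a curve, it is \emph{special}: the model
changes there, and the local minimal exponent is $1$.

\begin{table}[H]\centering\small
\begin{tabular}{rll}
\toprule
$n$&$\Sing(X_n)_{\rm red}$&transverse structure\\
\midrule
1&$C\sqcup P_0$, \ $C=\Pi\cap V(x_3^4+x_2^3x_4)$&$C$: $A_3$\\
2&$(L\cup C)\sqcup P_0$, \ $C=\Pi\cap V(x_3^3+x_2^2x_4)$&$L$: $A_3$; $C$: $A_2$\\
3, 7&$L\sqcup P_0$&$L$: $A_4$\\
4&$N\sqcup L$&$N$: $A_2$; $L$: $A_{10}$\\
5&$N\sqcup(L\cup M)$&$N,M$: $A_1$; $L$: $A_8$\\
6&$(L\cup C)\sqcup P_0$, \ $C=\Pi\cap V(x_3^2+\alpha x_2x_4)$&$L$: $A_6$; $C$: $A_1$\\
8&$N\sqcup L$&$N$: $D_4$; $L$: $A_9$\\
9&$L\sqcup P_0$&$L$: $A_2$\\
10&$C\sqcup P_0$, \ $C=\Pi\cap V(B_\lambda)$&$C$: $A_2$\\
11&$N\sqcup L$&$N$: $A_1$; $L$: $A_5$\\
12&$N\sqcup L$&$N$: $D_5$; $L$: $A_6$\\
13&$N\sqcup L$&$N,L$: $D_6$\\
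14, 21&$P_0\sqcup P_\infty$&\\
15&$N\sqcup L$&$N$: $A_3$;\\
&&$L$: cone of type $(3,2,1;6)$, length $9$\\
16&$N\sqcup L$&$N,L$: $A_4$\\
17&$N\sqcup C$, \ $C=\Pi\cap V(B_{\lambda,\mu})$&$N$: $A_2$; $C$: $A_1$\\
18&$V(x_0,B_4)\sqcup P_0$&simple normal crossing\\
19&$L\sqcup P_0$&$y_1^2+G_4(y_2,y_3)$, $G_4$ square-free, length $8$\\
20&$N\sqcup\Pi$&$N$: cubic cone, length $7$;\\
&&$\Pi\setminus\Delta$: $y_1^2+y_2^2$; \ $\Delta$: $y_1^2+zy_2^2$\\
\bottomrule
\end{tabular}
\caption{Singular loci. In row 6, $\alpha$ is the coefficient of $02224$. In
row 20, $\Delta$ is the smooth curve $\Pi\cap V(B_3^2-4A_3C_3)$. A length is
that of the full Jacobian scheme at the generic point of the curve.}
\label{t:sing}
\end{table}

\begin{table}[H]\centering\small
\begin{tabular}{rlrr@{\qquad}rlrr}
\toprule
$n$&weights; degree&$\mu$&No.&$n$&weights; degree&$\mu$&No.\\
\midrule
1&$(7,8,9,12;36)$&87&52&10&$(2,3,3,4;12)$&90&2\\
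2&$(5,6,7,9;27)$&88&84&14&$(3,4,5,8;20)$&102&62\\
3&$(3,3,4,5;15)$&88&15&18&$(1,1,1,1;4)$&81&1\\
6&$(3,4,5,6;18)$&91&53&19&$(1,1,2,2;6)$&100&3\\
7&$(4,5,7,9;25)$&96&86&21&$(1,1,1,2;5)$&96&21\\
9&$(3,4,5,7;19)$&96&94\\
\bottomrule
\end{tabular}
\caption{The isolated singularities. The local normal form is
$F_n(1,X_1,\dots,X_4)$, at $P_0$ and, in rows 14 and 21, also at $P_\infty$.
Here $\mu$ is the Milnor number, and No.\ is the row containing the weights in
\cite[Table~2.2]{Yon90}.}
\label{t:iso}
\end{table}

\subsection*{Proof map for Theorem A}

Suppose that $I(r)_{\ge0}$ is maximal. We slide $r$ in a chosen direction
until a monomial of the support reaches weight zero. Maximality keeps the
support unchanged, and only a few monomials can stop a well-chosen slide. At
most three slides bring $r$ to a vector of the list. This gives item~(1).

Every space $Z(r)$ contains $x^\eta=x_0x_1x_2x_3x_4$. A small perturbation of
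$x^\eta$ by the subscripted monomials has a closed orbit and connected
stabilizer $H_r$. Items~(2) and~(3) follow by comparing orbit dimensions.
Since $V(x^\eta)$ has normal crossings, the same form gives the lower bound in
item~(5).

For item~(4), Bertini's theorem confines the singularities to coordinate
subspaces. On most singular lines, $H_r$ reduces the transverse type to that
of one polynomial with two or three terms.

\subsection*{Relation to earlier work and organization of the paper}

Lakhani \cite{Lak10} found the families $\Theta_{18},\dots,\Theta_{21}$.
Gallardo, Mart\'inez-Garc\'ia, Moon and Swinarski \cite{GMMS26} developed
algorithms for maximal supports and applied them to quintic threefolds.
Theorem~A and its catalogs are due to Shibata \cite{Shi26a}, whose proof is
computer-assisted. Shibata later gave a uniform proof of the minimal-exponent
statement in all dimensions and all degrees at least three \cite{Shi26b},
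using a theorem of Park \cite{Par25}. No result of these five papers is
assumed below.

Section~\ref{s:supp} classifies the supports, and Section~\ref{s:quot} passes
to the quotient. Sections~\ref{s:closed} and~\ref{s:comp} treat closed orbits
and components. Section~\ref{s:compare} compares the proofs and credits the
borrowed ideas. Section~\ref{s:sing} treats the singularities.

\section{Numerical criterion and maximal strictly semistable supports}
\label{s:supp}

\subsection{Weight forms}

By the Hilbert--Mumford criterion \cite[Theorem~2.1]{MFK94}, a quintic is not
stable if and only if one of its $G$-translates lies in some $V(r)$. For the
diagonal torus, a support is not stable exactly when it lies in some
$I(r)_{\ge0}$. Each $I(r)_{\ge0}$ contains $\eta$, so it is semistable for the
torus. We must therefore find the maximal sets among the $I(r)_{\ge0}$.

For $u\in I$, the \emph{weight form} $\ell_u(r)=r\cdot u=r\cdot(u-\eta)$ is
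\[
 \ell_u=(u_0-1)a+(u_0+u_1-2)b+(2-u_3-u_4)c+(1-u_4)d .
\]
A linear form is \emph{mixed} in a given system of coordinates if it has both
a positive and a negative coefficient. Whenever $i,j,p$ occur as coefficients
in this section, they range over the integers with
\[
 i\ge-2,\qquad j\le2,\qquad i\le j+1,\qquad |p|\le2 .
\]

\begin{lemma}\label{l:forms}
The mixed weight forms are
\begin{align*}
 &d-a+ib+jc;\\
 &c-a+pb,\quad b-a,\quad b-a-d;\\
 &d-b+pc,\quad d-c,\quad a+d-c;\\
 &c-b,\quad a-c,\quad b-d,\quad 2a+b-d,\quad a+b-d,\quad a-d,\quad
 a-c-d,\quad a-c-2d .
\end{align*}
\end{lemma}

\begin{proof}
If $u_0=u_4=0$, put $i=u_1-2$ and $j=2-u_3$ to get the first line. If
$u_0=0<u_4$, a positive coefficient requires $u_3+u_4=1$ or $u_1\ge3$, which
gives the second line. The case $u_4=0<u_0$ is symmetric and gives the third.

Finally, let $x^u=x_0x_4g$. A positive coefficient requires that $g$ be
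divisible by $x_0$ or $x_1^2$, or be free of $x_3,x_4$. A negative one
requires that $g$ be divisible by $x_4$ or $x_3^2$, or be free of $x_0,x_1$.
Hence $g$ is $x_2^3$, $x_0x_3^2$, $x_1^2x_4$ or $x_0x_4x_k$, which gives the
last line.
\end{proof}

\subsection{The descent}

Let $S$ be a maximal support, and let $K$ be the set of nonzero $r\in R$ such
that $\ell_u(r)\ge0$ for all $u\in S$. By maximality, $I(r)_{\ge0}=S$ for
every $r\in K$.

\begin{lemma}\label{l:slide}
The set $K$ has the following properties, and so does $\iota(K)$.
\begin{enumerate}
\item[(i)] Each form $r_k-r_l$, and also $a-d$, has constant sign $+$, $0$ or
$-$ on $K$.
\item[(ii)] Let $E\subset R$ be a subspace meeting $K$, and let
$0\ne s\in E$ with $\pm s\notin K$. Then some weight form that is positive at
$s$ vanishes at a point of $E\cap K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms in (i) and their negatives are weight forms, so $S$ determines their
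signs. For (ii), take $r\in E\cap K$. Since $-s\notin K$, some $u\in S$ has
$\ell_u(s)>0$. Let $t$ be the least value of $\ell_u(r)/\ell_u(s)$ over all
such $u$. Then $r-ts\ne0$, because $s\notin K$. So $r-ts\in E\cap K$, and the
minimizing form vanishes there.

Composition with $\iota$ turns weight forms into negatives of weight forms.
Since (ii) holds for both $s$ and $-s$, it passes to $\iota(K)$. So does (i).
\end{proof}

By (i), we may permute the variables so that all vectors of $K$ are dominant.
Each gap is then either zero on $K$ or positive on $K$.

We apply (ii) in the following form. Let $E$ be a subspace that meets $K$, and
suppose that every gap vanishing on $K$ vanishes on $E$. Choose as coordinates
on $E$ two or more gaps that are positive on $K$, and let $x$ be one of them.

\medskip\noindent\textbf{Step $x^\pm$.}
\emph{Some form of Lemma~\ref{l:forms} vanishes at a point of $E\cap K$, and
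its restriction to $E$ is mixed, with $x$-coefficient of the chosen sign.}
\medskip

Indeed, take $s\in E$ with $x=\pm1$ and the other coordinates zero. Then
$\pm s\notin K$. The form given by (ii) vanishes at a point with positive
coordinates, so its restriction is mixed. The form itself is mixed too.
Otherwise it would involve only gaps vanishing on $K$, and would restrict to
zero.

After a step we replace $E$ by the kernel of the form in $E$, which still
meets $K$. If no form qualifies, then the case under consideration does not
occur. Below, planes and lines are meant projectively.

\begin{proposition}\label{p:descent}
The set $K$ contains some $r^{(n)}$ or $\iota r^{(n)}$.
\end{proposition}

\begin{proof}
We may replace $K$ by $\iota(K)$. On the planes that we need, every mixed
restriction of a form of Lemma~\ref{l:forms} appears, up to a positive factor,
in the following lists.
\begin{center}\small\renewcommand{\arraystretch}{1.2}
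\begin{tabular}{ll>{\raggedright\arraybackslash}p{9.6cm}}
\toprule
plane&coord.&restricted forms\\
\midrule
$d=0$&$a,b,c$&$ib+jc-a$, \ $pc-b$, \ $a-c$\\
$c=0$&$a,b,d$&$d-a+ib$, \ $pb-a$, \ $b-a-d$, \ $\pm(b-d)$, \ $2a+b-d$, \
 $a+b-d$, \ $a-d$, \ $a-2d$\\
$a=d$&$b,c,d$&$ib+jc$, \ $c-d+pb$, \ $b-d$, \ $b-2d$, \ $d-b+pc$, \ $d-c$, \
 $2d-c$\\
$a=c+d$&$b,c,d$&$ib+(j-1)c$, \ $pb-d$, \ $b-c-d$, \ $b-c-2d$, \ $d-b+pc$, \
 $d-c$\\
$a=c+2d$&$b,c,d$&$ib+(j-1)c-d$, \ $pb-2d$, \ $b-c-2d$, \ $b-c-3d$, \
 $d-b+pc$, \ $d-c$, \ $c-b$\\
$c=a+kd$, $k=0,1$&$a,b,d$&$(j-1)a+ib+(jk+1)d$, \ $pb+kd$, \ $b-a$, \ $b-a-d$, \
 $pa-b+(pk+1)d$, \ $(1-k)d-a$, \ $a-b+kd$, \ $b-d$, \ $2a+b-d$, \ $a+b-d$, \
 $a-d$\\
\bottomrule
\end{tabular}
\end{center}

If three gaps vanish on $K$, we are in row 18 or 20, up to $\iota$.

If exactly two vanish, we may assume that $K$ lies on one of four lines, and
the first two lists apply. On $c=d=0$, step $a^+$ has no candidate. On
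$a=d=0$, step $b^+$ has none. On $b=d=0$, step $a^+$ gives $a=c$, which is
row 19. On $b=c=0$, step $d^+$ gives $d=a$, which is row 21.

If exactly one vanishes, we may assume that $K$ lies in $d=0$ or in $c=0$.

If none vanishes, we may assume that $a\ge d$ on $K$. Either $K$ lies in
$a=d$, or $a>d$ throughout $K$. In the latter case $2a+b-d$, $a+b-d$ and $a-d$
are positive on $K$. Step $a^+$ with $E=R$ then shows that $K$ meets one of
the planes
\[
 a=c+d,\qquad a=c+2d,\qquad c=a,\qquad c=a+d .
\]

The last two are impossible when $a>d$. On $c=a+kd$, step $d^-$ leaves only
$b-d$ and $b-a-d$. So $K$ meets a line $b=d+la$ with $l\in\{0,1\}$. In the
coordinates $a,d$, step $a^+$ requires a form with positive $a$-coefficient
and negative $d$-coefficient. The first family in the list becomes
\[
 (j-1+il)a+(i+jk+1)d .
\]
A positive first coefficient forces $j\ge1$. A negative second coefficient
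then forces $k=0$ and $i=-2$, so $l=0$, $j=2$, and the form is $a-d$. The
families indexed by $p$ become $pla+(p+k)d$ and $(p-l)a+pkd$, and never
qualify. Of the other forms that can vanish on $K$, only $a-b+kd$ can qualify,
and it then equals $a-d$. But $a-d$ does not vanish on $K$.

The next table completes the descent in the five remaining planes. It records
every line allowed by the first step and every point allowed by the second.
Each entry is obtained by substituting in the list for that plane.
\begin{center}\small
\begin{tabular}{lclccll}
\toprule
plane&step&line&coord.&step&forms&rows\\
\midrule
$d=0$&$a^+$&$a=c$&$b,c$&$b^+$&$b-c$&15\\
\midrule
$c=0$&$b^-$&$d=b$&$a,b$&$a^+$&$a-b,\ a-2b$&17, 10\\
&&$d=a+b$&$a,b$&$a^+$&none&\\
&&$d=a+2b$&$a,b$&$a^+$&$a-b$&$\iota3$\\
\midrule
$a=d$&$c^-$&$c=d$&$b,d$&$b^+$&$b-d,\ b-2d$&16, 12\\
&&$c=2d$&$b,d$&$b^+$&$b-d,\ b-2d$&$\iota12$, 13\\
&&$d=b+c$&$b,c$&$b^+$&none&\\
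&&$d=b+2c$&$b,c$&$b^+$&$b-c$&14\\
\midrule
$a=c+d$&$d^-$&$d=b$&$b,c$&$b^+$&$b-c$&11\\
&&$d=2b$&$b,c$&$c^+$&$c-b,\ c-2b$&9, 7\\
&&$b=c+d$&$c,d$&$c^+$&none&\\
&&$b=c+2d$&$c,d$&$c^+$&$c-d$&8\\
\midrule
$a=c+2d$&$d^+$&$d=c$&$b,c$&$b^-$&$c-b,\ 2c-b,\ 3c-b$&6, 5, 4\\
&&$b=d+kc$, $k=0,1,2$&$c,d$&$d^+$&$d-c$&6, 5, 4\\
&&$d=b+kc$, $k=1,2$&$b,c$&$c^+$&$c-b$&2, 1\\
\bottomrule
\end{tabular}
\end{center}
Every surviving branch ends at a vector of Table~\ref{t:comp} or at its image
under $\iota$.
\end{proof}

\subsection{Maximality}

Fix $r=r^{(n)}$. Let $\Gamma\subset I$ be the set of subscripted words in its
row of Table~\ref{t:toric} or~\ref{t:block}, and let $m_u>0$ be the subscript
of $u\in\Gamma$. Write $e_0,\dots,e_4$ for the standard basis of $\Q^5$.

\begin{lemma}\label{l:cert}
\begin{enumerate}
\item[(a)] The vector $\sum_{u\in\Gamma}m_uu$ is a multiple of $\eta$.
\item[(b)] The set $\Gamma$ spans $r^\perp\subset\Q^5$.
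\item[(c)] No two elements of $\Gamma\cup\{\eta\}$ differ by $e_i-e_j$ with
$i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) says that the five digits occur equally often when each word is
counted $m_u$ times, which is checked by counting. For (b), all the words have
weight zero, and the first four words of each row are linearly independent.
These four belong to $\Gamma$, apart from $\eta$ in row 1, which lies in the
span of $\Gamma$ by (a).

Two exponents of weight zero can differ by $e_i-e_j$ only if $r_i=r_j$. So (c)
is automatic in Table~\ref{t:toric}. In Table~\ref{t:block}, any two words of
a row, with $01234$ adjoined, have at most three letters in common.
\end{proof}

\begin{proposition}\label{p:38}
Up to permutation, the maximal supports are the thirty-eight sets in
Theorem~A(1). On them $\iota$ has four fixed points and seventeen two-cycles.
\end{proposition}

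\begin{proof}
Proposition~\ref{p:descent} shows that there are no others. Let
$r=\pm r^{(n)}$, and suppose that $I(r)_{\ge0}\subset I(s)_{\ge0}$ with
$0\ne s\in R$. Then $s\cdot u\ge0$ on $\Gamma$. By (a) all these numbers
vanish, and by (b) the vector $s$ is a multiple of $r$. The multiple is
positive, since some monomial has positive $r$-weight. Thus $I(r)_{\ge0}$ is
maximal and determines the ray of $r$.

Now $\iota r^{(n)}$ is the dominant permutation of $-r^{(n)}$. In
Table~\ref{t:comp}, no gap vector equals another or the reverse of another,
and exactly rows 13, 14, 16 and 21 are palindromic. This gives
$2\cdot17+4=38$ distinct dominant rays.
\end{proof}

\section{Boundary families and quotient-side identifications}
\label{s:quot}

\begin{proposition}\label{p:cover}
The family $\Phi(r)$ is closed, and
$\Phi(r)=\pi\bigl(\PP(Z(r))\cap\PP(W)^{ss}\bigr)=\Phi(\iota r)$. The
saturations of the thirty-eight supports cover $\Sigma^{ss}$, and
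$\bd=\Theta_1\cup\dots\cup\Theta_{21}$.
\end{proposition}

\begin{proof}
The subspace $V(r)$ is stable under a Borel subgroup $B$, and $G/B$ is
projective. Hence $G\cdot\PP(V(r))$ is closed. A good quotient sends closed
invariant sets to closed sets, so $\Phi(r)$ is closed.

The weight-zero part of $f\in V(r)$ lies in the closure of $H_r\cdot f$, so
every invariant takes the same value on both. This proves the formula for
$\Phi(r)$. We have $Z(-r)=Z(r)$, and permutations of the variables lie in $G$
up to scalars. Hence $\Phi(\iota r)=\Phi(r)$. The covering statements follow
from the Hilbert--Mumford criterion and Proposition~\ref{p:38}.
\end{proof}

\section{The twenty-one closed-orbit families}
\label{s:closed}

From now on $r=r^{(n)}$, $H=H_r$ and $Z=Z(r)$. Let $\mathcal C$ be the
centralizer of $H$ in $\GL(5)$. It is the product of the general linear groups
of the blocks, and it preserves $Z$.

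We use the Kempf--Ness criterion \cite{KN79}: for a unitarily invariant
Hermitian product on $W$, if $\langle Af,f\rangle=0$ for all
$A\in\mathfrak{sl}_5$, then $G\cdot f$ is closed. Distinct monomials are
orthogonal for such a product.

\begin{proposition}\label{p:closed}
There is a nonempty $\mathcal C$-stable open set $Z^\circ\subset Z$ whose
members $F$ are polystable and satisfy $\Stab_G([F])^\circ=H$.
\end{proposition}

\begin{proof}
For small $\varepsilon>0$ put
\[
 f=x^\eta+\varepsilon\sum_{u\in\Gamma}\frac{\sqrt{m_u}}{\|x^u\|}\,x^u\in Z .
\]
By Lemma~\ref{l:cert}(c), $f$ and $x_i\partial_jf$ have no common monomial
when $i\ne j$. By (a), the number
\[
 \langle x_i\partial_if,f\rangle=\|x^\eta\|^2+\varepsilon^2\sum_u m_uu_i
\]
does not depend on $i$. Hence $G\cdot f$ is closed.

Suppose that $A\in\mathfrak{sl}_5$ kills $f$. Write $A=D+A'$, with $D$
diagonal and $A'$ off-diagonal. Let $\rho$ be the projection of $W$ onto the
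span of the twenty monomials $x^{\eta+e_i-e_j}$, $i\ne j$. By (c) we have
$\rho(Df)=0$, so $\rho(A'f)=0$. The map $A'\mapsto\rho(A'f)$ is an isomorphism
for $\varepsilon=0$, hence also for small $\varepsilon$. Therefore $A'=0$.
Then $D$ is orthogonal to $\Gamma$, so it is proportional to $r$ by (b). Thus
$\dim G\cdot f=23$.

The forms with orbit dimension at most $22$ make up a closed invariant set
$Y$, disjoint from the closed orbit $G\cdot f$. Choose an invariant $J$ that
vanishes on $Y$ but not at $f$. Let $F\in Z$ satisfy $J(F)\ne0$. Its orbit has
dimension at most $23$, because $H$ fixes $F$, and the closure of its orbit
misses $Y$. So the orbit is closed of dimension $23$. Hence $F$ is polystable
and $\Stab_G(F)^\circ=H$.

Some homogeneous invariant of positive degree is nonzero at $F$, so
$\Stab_G(F)$ has finite index in $\Stab_G([F])$. Take for $Z^\circ$ the union
of the $\mathcal C$-translates of $\{J\ne0\}\cap Z$.
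\end{proof}

\begin{lemma}\label{l:nf}
The $\mathcal C$-translates of the members of the family $F_n$ are dense in
$Z$.
\end{lemma}

\begin{proof}
A torus can rescale independently any terms whose characters are linearly
independent. This settles Table~\ref{t:toric}. Rows 18 and 20 need no
normalization.

In the other rows, first use the linear group of a block to bring the
following factors to their displayed shapes, up to scalars:
\begin{itemize}\itemsep0pt
\item row 3: the coefficients of $x_0x_3^3$ and $x_0x_3x_4$;
\item row 10: the binary quartic;
\item row 15: the coefficients of $x_1^2x_2^2$ and $x_0x_2^3$;
\item row 17: the binary quartic and the coefficient of $x_1^3x_4$;
\item rows 19 and 21: the coefficient of $x_0^2$.
\end{itemize}
Each case prescribes at most three points of $\PP^1$, or one ternary linear
form. In row 15 it remains to rescale the independent monomials $12222$,
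$11223$, $11144$, $02224$. In rows 3, 10 and 17 it remains to rescale three
terms, whose vectors of block degrees are independent. In rows 19 and 21 only
one term remains.
\end{proof}

Consequently, a $\mathcal C$-invariant property of the general member of $Z$
also holds for the general member $F_n$ of the normal-form family.

\section{Non-inclusion and the component theorem}
\label{s:comp}

\begin{proof}[Proof of Theorem A(1)--(3)]
Item (1) is contained in Propositions~\ref{p:38} and~\ref{p:cover}. By
Propositions~\ref{p:cover} and~\ref{p:closed}, the set $\Theta_n$ is closed
and is the image of a nonempty open subset of $\PP(Z)$. So it is irreducible.
By Lemma~\ref{l:nf}, its general point is represented by a general
$F_n\in Z^\circ$.

Conjugate one-dimensional tori have the same weights on $\C^5$, up to order
and a common factor. Their dominant gap vectors are then proportional,
possibly after reversal. So the twenty-one tori are pairwise nonconjugate.

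Suppose that $\Theta_n\subset\Theta_m$, and take $F\in Z^\circ$. Then
$\pi([F])=\pi([F'])$ for some semistable $F'\in Z(r^{(m)})$. The closed orbit
$G\cdot[F]$ has dimension $23$ and lies in the closure of $G\cdot[F']$, which
has dimension at most $23$. So the two orbits coincide. A conjugate of
$H_{r^{(m)}}$ therefore lies in $\Stab_G([F])^\circ=H$, and $m=n$. Since the
$\Theta_n$ cover $\bd$, they are its irreducible components.

Finally, two points of $\PP(Z^\circ)$ with the same image under $\pi$ are
related by an element of $G$, and this element normalizes $H$. The group
$C_G(H)=\mathcal C\cap G$ has finite index in the normalizer. So the fibres of
$\pi$ on $\PP(Z^\circ)$ are finite unions of $C_G(H)$-orbits, each of
dimension $\dim C_G(H)-1$. Hence
\[
 \dim\Theta_n=\dim Z-\dim C_G(H)
 =\dim Z+1-\sum_{\text{blocks}}(\text{size})^2 .
\]
This gives the dimensions in Table~\ref{t:comp}.
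\end{proof}

\section{Comparison with Shibata's proof}
\label{s:compare}

In \cite{Shi26a} the supports are found by machine, starting from $325{,}500$
triples of monomials. Polystability is proved in thirty-eight separate cases.
The stabilizers come from twenty-one computed minors of size $24$, and
non-inclusion comes from Luna's slice theorem. Here these steps are replaced
by Proposition~\ref{p:descent}, Proposition~\ref{p:closed} and a comparison of
orbit dimensions. The next section replaces the resultants, Gr\"obner bases
and Newton nondegeneracy checks used there for the singularities.

Finite checks remain, but each is a substitution in, or an inspection of, a
printed table. In several rows \cite{Shi26a} also finds explicit equations for
the nongeneric parameters. We do not recover these. Theorem~A concerns general
parameters, and our open sets may be shrunk to lie in those of \cite{Shi26a}.

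The following ideas are borrowed. The reduction to weight zero in
Section~\ref{s:quot}, the normalizations in Lemma~\ref{l:nf}, and the plan of
separating components by their stabilizers come from \cite{Shi26a}. Positive
relations like Lemma~\ref{l:cert}(a) also appear there, some with the same
coefficients. Producing closed orbits from weights that do not differ by a
root is a device of Dadok and Kac \cite{DK85}. Our stabilizer calculation is
an infinitesimal form of taking a slice at $x^\eta$, and Lemma~\ref{l:slide}
is the ratio test of linear programming. The use of Bertini's theorem below
follows the standard test for quasismoothness \cite{IF00}. Semicontinuity was
applied to item (5) in \cite{Shi26b}; our version is a shortcut available
because $\eta$ is a lattice point.

\section{Singular schemes, local types, and minimal exponents}
\label{s:sing}

Let $F\in Z$ be general and $X=V(F)$. By Lemma~\ref{l:nf}, we may pass to the
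normal form whenever it is convenient.

\subsection{The singular support}

\begin{proposition}
The reduced singular locus of $X$ is as in Table~\ref{t:sing}.
\end{proposition}

\begin{proof}
By Bertini's theorem, $\Sing X$ lies in the base locus of $Z$, which is a
union of coordinate subspaces. In row 20 the base locus is $N\sqcup\Pi$, and
$X$ is singular along it. In row 18 the claim follows from the smoothness of
the quartic surface $V(B_4)\subset\PP^3$. In the other rows no variable
divides all the monomials, so the base locus contains no hyperplane.

\emph{Planes.} The plane $V(x_i,x_j)$ is in the base locus exactly when every
word contains $i$ or $j$. In that case
$F\equiv x_ig_i+x_jg_j$ modulo $(x_i,x_j)^2$, where $g_i,g_j$ are forms on the
plane. The singular points on the plane are given by $g_i=g_j=0$.
Tables~\ref{t:toric} and~\ref{t:block} give only the following cases.
\begin{itemize}
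\item In row 1, the plane $V(x_0,x_2)$ has $g_0=x_3^4$ and $g_2=x_1^4$. It
contributes $P_\infty$.
\item In row 19, the plane $V(x_3,x_4)$ has $g_3=A_4$ and $g_4=C_4$. It
contributes $P_0$.
\item In rows 9, 11, 12, 15, the plane $\Pi$ has $g_1=x_2^4$ and
$x_2\mid g_0$. It contributes $L$.
\item In the rows below, the plane $\Pi$ has $g_1=0$ and contributes the curve
$V(g_0)$.
\end{itemize}
\[
\begin{array}{c|ccccccc}
 n&1&2&4,8&5&6&10&17\\ \hline
 g_0&x_3^4+x_2^3x_4&x_2(x_3^3+x_2^2x_4)&x_2^4&x_2^3x_3&
 x_2^2(x_3^2+\alpha x_2x_4)&B_\lambda&B_{\lambda,\mu}
\end{array}
\]

\emph{Vertices.} The vertex $[e_i]$ is singular exactly when no monomial of
$Z$ is divisible by $x_i^4$. This always holds for $P_0$ and $P_\infty$. It
holds for $[e_1]$ exactly in the rows listing $N$, and for $[e_3]$ exactly in
the rows listing $L$. It holds for $[e_2]$ exactly in rows 1, 2, 5, 6, where
$[e_2]\in V(g_0)$.

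\emph{Lines.} Consider a singular point whose nonzero coordinates are exactly
$x_i$ and $x_j$. If $r_i\ne r_j$, its $H$-orbit is dense in the coordinate
line, so the whole line is singular. A coordinate line is singular exactly
when $u_i+u_j\le3$ for every monomial $x^u$ of $Z$. Testing the pairs of
singular vertices gives precisely the lines $N,L,M$ in Table~\ref{t:sing}. If
$r_i=r_j$ and the line is in the base locus, then either it is the singular
line $L$ in row 15 or 19, or it lies in a plane treated above (rows 10, 17,
19).
\end{proof}

\subsection{Transverse types}

We use the following standard facts \cite[\S\S12, 15]{AGV85}. Let $f$ be
weighted homogeneous of degree $D$ for positive weights $w_i$, with an
isolated critical point. Its Milnor algebra has dimension
$\mu=\prod(D/w_i-1)$, and its top graded piece is one-dimensional, of degree
$\sum(D-2w_i)$. Adding terms of degree greater than $D$ does not change $\mu$.
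Finally, a $\mu$-constant deformation of an ADE germ is analytically trivial.

\paragraph{The curves $C$ and $M$.}
In rows 1, 2, 5, 6, 10, 17, write $F=x_0y+x_1^kh$, where
$x_1^kh=F|_{x_0=0}$ and $x_1\nmid h$. Then $y|_\Pi=g_0$, and the pair
$(k,h|_\Pi)$ is, respectively,
\[
 (4,x_2),\quad(3,x_2^2),\quad(2,x_2^3),\quad(2,x_2^3),\quad(3,Q_2),\quad
 (2,C_3).
\]
At a point of $C$ or $M$ other than $P_\infty$, we have $h\ne0$ and
$dg_0\ne0$. So $x_0$, $y$ and $x_1h^{1/k}$ are part of a local coordinate
system, and the type is $A_{k-1}$.

\paragraph{The lines $L$ and $N$ on which $H$ acts nontrivially.}
Along $L\setminus\{P_\infty\}$, put $f_t=F(x_0,x_1,x_2,1,t)$. Give $x_i$ the
weight $r_i-r_3>0$ for $i\le2$. A monomial $x^u$ of $Z$ then has degree
$-5r_3+u_4d$. Thus $f_0$ is weighted homogeneous, and $f_t-f_0$ has only terms
of higher degree. The same holds along $N\setminus\{P_0\}$ for
$f_t=F(t,1,x_2,x_3,x_4)$, with weights $r_1-r_i$.

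It suffices to find one member of $Z$ whose $f_0$ has the asserted ADE type.
Indeed, for nearby members $f_0$ has an isolated critical point and the same
weights. It therefore has the same $\mu$, and so the same type. Having a given
ADE type is a constructible condition, so the general $f_0$ has that type too.
The family $f_t$ is $\mu$-constant, hence trivial near $t=0$, and $H$ carries
any value of $t$ arbitrarily close to $0$.

Suitable choices of $f_0$ are as follows.
\begin{center}\small
\begin{tabular}{rll@{\qquad}rll}
\toprule
$n$&$f_0$ for $L$&type&$n$&$f_0$ for $N$&type\\
\midrule
2&$x_0x_2+x_1^4$&$A_3$&4&$x_3x_4+x_2^3$&$A_2$\\
3&$x_0x_2+x_1^5$&$A_4$&5, 11&$x_2x_4+x_3^2$&$A_1$\\
4&$x_0(x_1+x_2^4)+x_1^2x_2^3$&$A_{10}$&12&$x_4^2+x_2x_3^2+x_2^4$&$D_5$\\
5&$x_0(x_1+x_2^3)+x_1^3$&$A_8$&13&$x_4^2+x_2x_3^2+x_2^5$&$D_6$\\
6&$x_0(x_1+x_2^2)+x_1^2x_2^3$&$A_6$&15&$x_3x_4+x_2^4$&$A_3$\\
7, 16&$x_0x_1+x_2^5$&$A_4$&16&$x_3x_4+x_2^5$&$A_4$\\
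8&$x_0(x_1+x_2^4)+x_1^2x_2^2$&$A_9$&17&$x_2x_4+x_3^3$&$A_2$\\
9&$x_0x_2+x_1^3$&$A_2$\\
11&$x_0(x_1+x_2^2)+x_1^3$&$A_5$\\
12&$x_0(x_1+x_2^3)+x_1x_2^4$&$A_6$\\
13&$x_0^2+x_1^2x_2+x_2^5$&$D_6$\\
\bottomrule
\end{tabular}
\end{center}
To recognize $x_0(x_1+x_2^k)+x_1^px_2^q$, put $y=x_1+x_2^k$ and absorb all
multiples of $y$ into $x_0y$. The result is $x_0y\pm x_2^{kp+q}$.

One line remains, namely $N$ in row 8. There
$f_t=x_4^2+x_2^2x_3+tx_3^3$ plus terms of higher degree for the weights
$(2,2,3)$. For $t\ne0$ this is a $\mu$-constant family of type $D_4$.

\paragraph{The lines fixed pointwise by $H$.}
These are $L$ in rows 15 and 19, with $f_t$ as above, and $N$ in row 20, with
$f_t=F(1,t,x_2,x_3,x_4)$. Every $f_t$ is weighted homogeneous, of type
$(3,2,1;6)$, $(2,1,1;4)$ and $(1,1,1;3)$ respectively. When its critical point
is isolated, its Milnor algebra has dimension $10$, $9$ or $8$, and top degree
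$D$.

The full Jacobian ideal has one more generator, $\partial_tf_t$, which has
degree $D$. If its class in the Milnor algebra is nonzero, the length drops by
exactly one. Isolatedness and this nonvanishing together form an open
condition on $(F,t)$. The condition holds at $t=0$ for the respective members
\[
 x_0^2+x_1^3+x_1x_2^4+tx_1^2x_2^2,\qquad
 x_0^2+x_1^4+x_2^4+tx_1^2x_2^2,\qquad
 x_2^3+x_3^3+x_4^3+tx_2x_3x_4 .
\]
So the generic lengths are $9$, $8$ and $7$. In row 19, completing the square
in $x_0$ gives $y_1^2+G_4$. The quartic $G_4$ is square-free because the
critical point is isolated.

\paragraph{The surfaces.}
In row 18, $x_0$ and $B_4$ are part of a local coordinate system along the
smooth surface $V(x_0,B_4)$. So $X$ has simple normal crossings there.

In row 20, $(A_3,B_3,C_3)$ is a general section of the globally generated
bundle $\mathcal O_\Pi(3)^{\oplus3}$. It therefore vanishes nowhere and, by
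generic smoothness, is transverse to the locus of rank-one quadratic forms.
Hence $\Delta$ is smooth. Off $\Delta$, diagonalizing the quadratic form gives
$y_1^2+y_2^2$. At a point of $\Delta$ we may assume $A_3\ne0$. Completing the
square gives $y_1^2+zx_1^2$, where $z=C_3-B_3^2/(4A_3)$ is a local coordinate.

\paragraph{The isolated points.}
Table~\ref{t:sing} has isolated points in exactly eleven rows. The polynomial
$F_n(1,X_1,\dots,X_4)$ is weighted homogeneous with
\begin{equation}\label{e:weights}
 w_i=r_0-r_i,\qquad D=5r_0=w_1+w_2+w_3+w_4 .
\end{equation}
Removing common factors gives the weights in Table~\ref{t:iso}, and the
product formula gives $\mu$. The row numbers are read from
\cite[Table~2.2]{Yon90}.

The form $F_{14}$ is invariant under $x_i\leftrightarrow x_{4-i}$, and
$F_{21}$ under $x_0\leftrightarrow x_4$. So in these rows the germ at
$P_\infty$ equals the germ at $P_0$. In row 1 the four monomials of $\Gamma$
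are independent, so the parameter can be moved to $X_1X_2X_3X_4$, as in the
local equation printed in \cite{Shi26a}.

\subsection{Minimal exponents and special points}

We need four published facts about the minimal exponent $\mexp_P$.
\begin{enumerate}
\item[(E1)] The log canonical threshold at $P$ is $\min\{1,\mexp_P\}$; see
\cite{MP20}.
\item[(E2)] In a linear system on $\PP^4$, the members $X$ for which
$(\PP^4,X)$ is log canonical form a Zariski-open set \cite[\S9.5.D]{Laz04}.
\item[(E3)] If $f$ is singular at $0$ and has order $D$ for positive weights
$w_i$, then $\mexp_0(f)\le\sum w_i/D$ \cite[Proposition~2.1]{CDM25}.
\item[(E4)] A rational hypersurface singularity has $\mexp_P>1$
\cite[Theorem~0.4]{Sai93}.
\end{enumerate}

\begin{proof}[End of the proof of Theorem A]
The space $Z$ contains $x^\eta$, which defines a normal crossing divisor. By
(E1) and (E2), the general $X$ satisfies $\mexp_P(X)\ge1$ at every point.

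In every row $X$ is singular at $P_0$, and \eqref{e:weights} holds with
$w_i\ge0$. Apply (E3) to the weights $w_i+\varepsilon$ and let
$\varepsilon\to0$. This gives $\mexp_{P_0}(X)=1$ and proves item (5).

The weights $r_i-r_4$ give $\mexp_{P_\infty}(X)=1$ in the same way, whenever
$P_\infty$ is singular. The product of an ADE surface singularity with a disc
is rational, so its minimal exponent exceeds $1$ by (E4). Thus the local model
does change at $P_0$ and $P_\infty$ on each curve of type $A$ or $D$. This is
the assertion about special points, and it completes item (4).
\end{proof}

\end{document}
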